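# Logarithmically many petals suffice: systems of sunflowers of convex open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs proved that a hyperplane meeting all $d+1$ petals of a sunflower of convex open sets in $\mathbb R^d$ meets its center. We show that for a quasirandom system of sunflowers, $(1+o(1))\log_2d$ petals per sunflower suffice: a hyperplane meeting all petals contains a point common to almost all centers. This holds even if any two sunflowers share at most one petal, and the logarithmic order is optimal. We also give an exact form of the theorem for one sunflower, and a converse. As applications, we disprove a conjecture of Jeffs, Siegel, Staudinger and Wang, and determine the open embedding dimensions of the Fano plane code and the tangled sunflower codes.

## 1. Introduction

Given finitely many sets $U_i\subseteq\mathbb R^d$, the *codeword* of a point $x$ is $c(x)=\{i:x\in U_i\}$. The *code* of the family is the set of its codewords. We write $U_\sigma=\bigcap_{i\in\sigma}U_i$.

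Let $1\le t<k$. A family of $k$ sets with nonempty intersection $U$ is a *$t$-flexible sunflower* if $|c(x)|\le t$ for all $x\notin U$. The sets are its *petals* and $U$ is its *center*. A *sunflower* is the case $t=1$.

### Previous results

Jeffs [J1, Theorem 1.1] proved that a hyperplane meeting all petals of a sunflower of $d+1$ convex open sets in $\mathbb R^d$ meets the center. The planar case is due to Lienkaemper, Shiu and Woodstock [LSW].

The strongest extension known to us is the flexible sunflower theorem of Jeffs [J2]. It says that if a $t$-flexible sunflower of convex open sets in $\mathbb R^d$ has $k\ge dt+1$ petals, then every convex set meeting all petals meets the center.

For a single sunflower and $d\ge2$, these numbers of petals are optimal. Jeffs [J1, Section 5] asked what restrictions hold for several sunflowers. We show that for systems of sunflowers the dependence on $d$ drops from linear to logarithmic.

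### The main theorem

Let $V_1,\dots,V_k$ be finite sets that are either pairwise disjoint (the *partite* case) or all equal (the *non-partite* case). A *$k$-pattern* is a nonempty set $E\subseteq V_1\times\dots\times V_k$ of tuples with distinct entries, called *edges*. It is *linear* if any two edges share at most one vertex. It is *$\varepsilon$-quasirandom* if
$$\left|\frac{|E\cap(A_1\times\dots\times A_k)|}{|E|}-\prod_{i=1}^k\frac{|A_i|}{|V_i|}\right|\le\varepsilon\qquad\text{for all }A_i\subseteq V_i .$$

A *$t$-flexible system* on $E$ assigns a convex open petal $U_v\subseteq\mathbb R^d$ to each vertex $v$, so that the petals of every edge $e$ form a $t$-flexible sunflower. Its center is denoted $U_e$. For $t=1$ we speak of a *sunflower system*.

**Theorem 1.** Let $d\ge1$ and $1\le t<k$. Suppose that
$$t=1\ \text{ and }\ \binom{k}{\lfloor k/2\rfloor}>d+1,\qquad\text{or}\qquad (k-t)^2>2k\log_2(d+1).$$
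For every $\gamma>0$ there is $\varepsilon>0$ such that every $t$-flexible system in $\mathbb R^d$ on an $\varepsilon$-quasirandom $k$-pattern $E$ has the following properties.

* (a) Some point lies in $U_e$ for at least $(1-\gamma)|E|$ edges $e$.
* (b) If $E$ is non-partite, every hyperplane that meets all petals contains such a point. So does every convex set that meets all petals.

Thus $d+1$ is replaced by $\log_2d+\frac12\log_2\log_2d+O(1)$, and $dt+1$ is replaced by $t+O(\sqrt{t\log d}+\log d)$. The next theorem shows that the logarithm is necessary.

**Theorem 2.** Let $k\ge3$.

* (a) For every $\varepsilon>0$ there are arbitrarily large linear $\varepsilon$-quasirandom $k$-patterns, both partite and non-partite, with $O_{k,\varepsilon}(|V_1|)$ edges.
* (b) Every linear partite $k$-pattern carries a sunflower system with pairwise disjoint centers in dimension $(k+2)2^{k-1}-1$.
* (c) Every linear $k$-pattern carries a sunflower system with pairwise disjoint centers in dimension $\binom{3k-1}{k-1}$, for which some hyperplane meets all petals and no center.

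Hence, for $t=1$ and partite patterns, the least $k$ for which Theorem 1(a) holds is $\log_2d+O(\log\log d)$. For non-partite patterns, the least $k$ in either (a) or (b) is $\Theta(\log d)$; we do not determine the constant there.

Openness is essential. By [J2], every linear $k$-pattern can be realized by closed convex sunflowers with disjoint centers in dimension $2k-1$.

### An exact form and a converse

The proof of Theorem 1 starts from a sharpening of the results for one sunflower.

**Theorem 3.** Let $U_1,\dots,U_n\subseteq\mathbb R^d$ be convex open sets with intersection $U\neq\emptyset$, and let $\mathcal S=\{c(y):y\notin U\}$. Then
$$U=\bigcap_{\tau\in\mathcal S}\operatorname{conv}\bigcup_{i\notin\tau}U_i.\tag{1}$$
If a nonempty convex set $Z$ misses $U$, there are $\tau_1,\dots,\tau_d\in\mathcal S$ such that every $c(z)$ with $z\in Z$ is contained in one of them.

In a $t$-flexible sunflower, such a set $Z$ therefore meets at most $dt$ petals. This recovers the theorems of [J1] and [J2].

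For the converse, let $X_1,\dots,X_n$ be nonempty faces of a polytope $K\subseteq\mathbb R^d$, with code $\mathcal C$. The midpoint of two points of $K$ lies in a face exactly when both points do. So $\mathcal C$ is *intersection complete*: it contains $\emptyset$ and is closed under intersections. Put $Y_S=\operatorname{conv}\bigcup_{i\in S}X_i$. Call a codeword *essential* if one of its subsets is not a codeword.

**Theorem 4.** Suppose that for all essential codewords $\rho\subseteq\sigma$,
$$X_\rho=\bigcap\{Y_{\sigma\setminus\tau}:\ \tau\in\mathcal C,\ \tau\subseteq\sigma,\ \rho\not\subseteq\tau\}.\tag{2}$$
Then for every $\varepsilon>0$ there are convex open sets $U_i\supseteq X_i$, each contained in the $\varepsilon$-neighborhood of $X_i$, whose code is $\mathcal C$. Conversely, if such sets exist for every $\varepsilon>0$, then (2) holds whenever $\rho=\sigma$.

So when all essential codewords are maximal, identity (1) is the only obstruction to thickening the faces into open sets.

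### Consequences for codes

Let $\operatorname{odim}\mathcal C$ be the least $d$ such that $\mathcal C$ is the code of convex open sets in $\mathbb R^d$. For a linear hypergraph $E$, let $\mathcal C(E)$ consist of $\emptyset$, all singletons and all edges. The Fano plane gives the code $\mathcal{FP}$ of [JSSW]. The *tangled sunflower code* $\mathcal T_n$ of [J2] has edges $\{1,\dots,n\}$, $\{1',\dots,n'\}$ and $\{i,i'\}$ for $1\le i\le n$.

**Theorem 5.**

* (a) If $\mathcal C$ is intersection complete and its codewords have size at most $k$, where $k\ge2$, then $\operatorname{odim}\mathcal C\le\binom{3k-1}{k-1}-1$.
* (b) For $k\ge3$, some linear $k$-uniform hypergraph $E$ has $\operatorname{odim}\mathcal C(E)\ge\binom k{\lfloor k/2\rfloor}-1$.
* (c) $\operatorname{odim}\mathcal{FP}=4$.
* (d) $\operatorname{odim}\mathcal T_n=n-1$ for $n\ge4$.

The previous general upper bound in (a) was $\max\{2,m-1\}$, where $m$ is the number of maximal codewords [CGIK]. By (a), the code of every Steiner triple system has open embedding dimension at most $27$. This disproves the conjecture of [JSSW] that these dimensions tend to infinity. For (c), the known bounds were $4\le\operatorname{odim}\mathcal{FP}\le6$ [JSSW]. In (d) the new part is the lower bound; the general lower bound in [J2] is $\lceil n/2\rceil$.

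## 2. One sunflower

The following lemma is a polar version of the supporting half-space argument in [J2, Section 7].

**Lemma 6.** Let $U_1,\dots,U_n$ be convex open sets with intersection $U\ne\emptyset$, and let $z\notin U$. There are an open half-space $G\not\ni z$ and a point $y\notin U$ such that $U_i\subseteq G$ for all $i\notin c(y)$.

*Proof.* Place the origin in $U$. The polar $K_i=\{f:\langle f,x\rangle\le1\text{ for all }x\in U_i\}$ is compact and convex. For $\alpha\subseteq[n]$ put $K_\alpha=\operatorname{conv}(\{0\}\cup\bigcup_{i\in\alpha}K_i)$. Since the $U_i$ are open,
$$U_\alpha=\{x:\langle f,x\rangle<1\text{ for all }f\in K_\alpha\}.$$
In particular $U_\alpha$ determines the support function of $K_\alpha$, and hence $K_\alpha$.

As $z\notin U$, some extreme point $f$ of $K_{[n]}$ satisfies $\langle f,z\rangle\ge1$. Let $\alpha=\{i:f\notin K_i\}$. Since $f$ is extreme and nonzero, $f\notin K_\alpha$. So $U_\alpha\ne U$, and we can choose $y\in U_\alpha\setminus U$. If $i\notin c(y)$, then $i\notin\alpha$, so $U_i\subseteq G:=\{x:\langle f,x\rangle<1\}$. ∎

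*Proof of Theorem 3.* Put $W_\tau=\operatorname{conv}\bigcup_{i\notin\tau}U_i$. Each $W_\tau$ with $\tau\in\mathcal S$ contains $U$. By Lemma 6, each $z\notin U$ lies outside one of them. This proves (1).

Choose a nonconstant affine function that is negative on $U$ and nonnegative on $Z$, and let $H$ be its zero set. By (1), the convex sets $W_\tau\cap H$ have no common point. By Helly's theorem in $H$, there are $\tau_1,\dots,\tau_d\in\mathcal S$ with $H\cap W_{\tau_1}\cap\dots\cap W_{\tau_d}=\emptyset$.

Let $z\in Z$. The segment from $z$ to a point of $U$ meets $H$ in a point $z'$ with $c(z)\subseteq c(z')$. For some $j$ we have $z'\notin W_{\tau_j}$, and then $c(z')\subseteq\tau_j$. ∎

The covering condition is sharp for every overlap structure. Suppose proper subsets $\tau_1,\dots,\tau_d$ cover $[n]$, and let $U_i=\{x:x_j<0\text{ whenever }i\notin\tau_j\}$. The center is the open negative orthant, and every codeword outside it lies in some $\tau_j$. The hyperplane $\sum x_j=0$ meets every $U_i$ and misses the center.

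## 3. Proof of Theorem 1

Put $D=d+1$. Let $\Lambda=\binom k{\lfloor k/2\rfloor}$ under the first hypothesis, and $\Lambda=2^{(k-t)^2/(2k)}$ under the second. In both cases $\Lambda>D\ge2$, which forces $t\le k-2$.

We use two standard results.

* **Forster's theorem [F].** Take a finite set of at least $2D$ vectors in $\mathbb R^D$, any $D$ of which are linearly independent. After a suitable invertible linear map, followed by rescaling to unit length, the average of $xx^{\mathsf T}$ over these vectors is $I/D$.
* **The Efron–Stein decomposition [ES].** On a product of $k$ finite probability spaces, the functions with values in a Euclidean space split into mutually orthogonal subspaces indexed by $R\subseteq[k]$. The components $P_R$ of a function $P(a_1,\dots,a_k)$ satisfy $\mathbb E[P\mid a_S]=\sum_{R\subseteq S}P_R$.

The use of Forster's normalization to bound a dimension comes from sign-rank lower bounds [F]. The averaging in Step 3 below is Minsky–Papert symmetrization [MP].

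### Two lemmas

Call an open convex cone *$\eta$-fat* if it contains an open ball of radius $\eta$ centered at a unit vector, and *$\eta$-thin* otherwise.

**Lemma 7.** Consider a $t$-flexible sunflower of $k$ open convex cones in $\mathbb R^D$ whose center is $\eta$-thin. There is a unit vector $h$ such that $|\langle h,x\rangle|\le2(D+1)\eta$ for every unit vector $x$ within distance $\eta$ of at least $t+1$ petals.

*Proof.* Let $N$ be the compact set of unit vectors $h$ such that $\langle h,\cdot\rangle\ge0$ on at least $k-t$ petals.

Let $z$ lie outside the center. Lemma 6 gives a half-space $\{\langle h,\cdot\rangle>b\}$, with $|h|=1$, that misses $z$ and contains at least $k-t$ petals. Since the petals are cones, $b\le0$ and $h\in N$. Thus $N\neq\emptyset$, and the center contains every $z$ with $\langle h,z\rangle>0$ for all $h\in N$.

Let $u$ be the point of $\operatorname{conv}N$ nearest the origin. If $|u|\ge\eta$, then $\langle h,u/|u|\rangle\ge\eta$ for all $h\in N$, and the center is $\eta$-fat. Hence $|u|<\eta$. By Carathéodory's theorem, $u=\sum_{r=0}^D\lambda_rh_r$ is a convex combination of points of $N$, and we may assume $\lambda_0\ge1/(D+1)$.

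Let $x$ be as in the statement. Each $h_r$ is nonnegative on one of the $t+1$ petals near $x$, so $\langle h_r,x\rangle\ge-\eta$. Therefore
$$\lambda_0\langle h_0,x\rangle=\langle u,x\rangle-\sum_{r\ge1}\lambda_r\langle h_r,x\rangle\le2\eta .$$
Take $h=h_0$. ∎

**Lemma 8.** Every real polynomial $q$ of degree at most $t$ satisfies $\sum_{j=0}^k\binom kj|q(j)|\ge\Lambda|q(0)|$.

*Proof.* Under the first hypothesis $q$ is linear. Put $s_j=\operatorname{sign}(k+1-2j)$. The numbers $j\binom kj$, for $1\le j\le k$, are symmetric under $j\mapsto k+1-j$, so $\sum_js_jj\binom kj=0$. Also $\sum_js_j\binom kj=\binom k{\lfloor k/2\rfloor}$. Hence $\sum_js_j\binom kjq(j)=\Lambda q(0)$, which gives the claim.

Under the second hypothesis put $m=k-t$ and $z_j=(-1)^j\binom kjq(j)$. The $k$th difference of a polynomial of degree less than $k$ vanishes. So $z$ is orthogonal on $\{0,\dots,k\}$ to all polynomials of degree less than $m$.

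The discrete Chebyshev polynomials $\phi_0,\dots,\phi_k$ are orthogonal on this set, with $\deg\phi_n=n$. Normalized by $\phi_n(0)=1$, they satisfy [Sz, §2.8]
$$\|\phi_n\|_2^{-2}=\frac{(2n+1)\,k!^2}{(k-n)!\,(k+n+1)!}=a_n-a_{n+1},\qquad a_n:=\frac{k!^2}{(k-n)!\,(k+n)!},\quad a_{k+1}:=0.$$
Expand $z$ in $\phi_m,\dots,\phi_k$. Cauchy–Schwarz gives $z_0^2\le a_m\|z\|_2^2\le a_m\|z\|_1^2$. Finally,
$$a_m^{-1}=\prod_{i=1}^m\frac{k+i}{k-m+i}\ge\Big(1+\frac mk\Big)^m\ge2^{m^2/k}=\Lambda^2.\qquad∎$$

### Constants

Since $\Lambda>D$, we can fix $\eta\in(0,1)$ so that, with $\zeta=2(D+1)\eta$,
$$\Lambda\,(1/D-2\eta)>1+3^k\zeta^2.\tag{3}$$
Put $\beta=\eta(\eta/2)^D$. Partition the unit sphere of $\mathbb R^D$ into $M$ cells of diameter at most $\eta$, and assume $\varepsilon\le\eta\,2^{-Mk}$. Steps 1–3 show that some point lies in at least $\beta|E|$ centers. Since $\beta\le1/(2D)$, we may assume $|E|\ge2D$ for this purpose.

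### Step 1: normalization

Replace each petal $U_v$ by the open convex cone $\{\lambda(x,1):\lambda>0,\ x\in U_v\}\subseteq\mathbb R^D$. Each edge still gives a $t$-flexible sunflower.

The centers are open, so we can choose one vector in each, with any $D$ of them linearly independent. Apply Forster's linear map to the whole system. We obtain unit vectors $x_e$ in the centers such that
$$\frac1{|E|}\sum_{e\in E}x_ex_e^{\mathsf T}=\frac ID .$$

Suppose at least $\eta|E|$ edges have $\eta$-fat centers. Comparing volumes in the ball of radius $2$ gives a vector in at least $\beta|E|$ centers, and this vector corresponds to the required point of $\mathbb R^d$.

So assume that at least $(1-\eta)|E|$ edges have $\eta$-thin centers. We derive a contradiction. For each such *thin edge* $e$, let $h_e$ be given by Lemma 7.

### Step 2: passing to a product space

The *type* of a vertex is the set of cells that its cone meets. The type of an edge is the $k$-tuple of types of its entries.

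Let $\mu_i$ be the distribution of the type of a uniform vertex of $V_i$, and let $\mu=\mu_1\times\dots\times\mu_k$. Let $\nu$ be the distribution of the type of a uniform edge. Quasirandomness gives
$$\sum_a|\mu(a)-\nu(a)|\le2^{Mk}\varepsilon\le\eta.\tag{4}$$

For a $k$-tuple $a$ of types, define two matrices:

* $P(a)$ is the average of $x_fx_f^{\mathsf T}$ over the edges $f$ of type $a$;
* $Q(a)=h_eh_e^{\mathsf T}$ for one chosen thin edge $e$ of type $a$.

In either case the matrix is $0$ if there is no such edge. We use the Frobenius inner product, for which $\|P(a)\|,\|Q(a)\|\le1$. For $S\subseteq[k]$ put
$$w(S)=\mathbb E\big\langle\mathbb E[P\mid a_S],\,\mathbb E[Q\mid a_S]\big\rangle,$$
with all expectations taken under $\mu$. This is a weighted average of $\langle P(a),Q(a')\rangle$ over pairs $a,a'$ that agree on $S$.

By (4), $\|\mathbb EP-I/D\|\le\eta$ and $\operatorname{tr}\mathbb EQ\ge1-2\eta$. Hence
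$$w(\emptyset)\ge\frac{1-2\eta}D-\eta\ge\frac1D-2\eta.\tag{5}$$

Now let $|S|>t$. Take an edge $f$ and a thin edge $e$ whose types agree on $S$. For $i\in S$, the cell containing $x_f$ meets the cone of $f_i$, and so it also meets the cone of $e_i$. Thus $x_f$ is within distance $\eta$ of at least $t+1$ petals of $e$. Lemma 7 gives $\langle h_e,x_f\rangle^2\le\zeta^2$. Consequently
$$0\le w(S)\le\zeta^2\qquad\text{whenever }|S|>t.\tag{6}$$

### Step 3: the contradiction

Let $b_R=\mathbb E\langle P_R,Q_R\rangle$, using the Efron–Stein components. Orthogonality and Cauchy–Schwarz give
$$w(S)=\sum_{R\subseteq S}b_R,\qquad\sum_R|b_R|\le1 .$$
Let $w_s$ be the average of $w(S)$ over the sets of size $s$. Möbius inversion gives
$$\sum_{|R|=j}b_R=(-1)^j\binom kj\sum_{s=0}^j(-1)^s\binom jsw_s .$$

The polynomial $q(x)=\sum_{s=0}^t(-1)^sw_s\binom xs$ has degree at most $t$, and $q(0)=w(\emptyset)$. By (6),
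$$\sum_{j=0}^k\binom kj|q(j)|\le\sum_R|b_R|+\sum_{j=0}^k\binom kj2^j\zeta^2\le1+3^k\zeta^2 .$$
By Lemma 8 and (5), the left side is at least $\Lambda(1/D-2\eta)$. This contradicts (3). So some point $o\in\mathbb R^d$ lies in at least $\beta|E|$ centers.

### Step 4: proof of (a)

Assume also $\varepsilon\le\beta/4$. Let $\alpha_i$ be the proportion of $v\in V_i$ with $o\in U_v$. Quasirandomness gives $\prod_i\alpha_i\ge\beta/2$.

Since $k-1>t$, no edge has exactly $k-1$ petals containing $o$. Hence $(1-\alpha_j)\prod_{i\ne j}\alpha_i\le\varepsilon$, and so $\alpha_j\ge1-2\varepsilon/\beta$ for all $j$. The proportion of centers containing $o$ is therefore at least $(1-2\varepsilon/\beta)^k-\varepsilon$. This exceeds $1-\gamma$ for small $\varepsilon$.

### Step 5: proof of (b)

Now all $V_i$ equal one set $V$. Call $A\subseteq V$ *closed* if no edge has exactly $k-1$ entries in $A$. Every codeword is closed, and intersections of closed sets are closed. A closed set of density $\alpha$ satisfies $\alpha^{k-1}(1-\alpha)\le\varepsilon$.

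Call a closed set *large* if its density is at least $1/(2d)$. Its density is then at least $1-\theta$, where $\theta=(2d)^{k-1}\varepsilon$. We may assume $\theta\le1/4$. Then the intersection of two large sets has density at least $1/2$, and so is large. By Step 4, $c(o)$ is large. Hence there is a smallest large set $V'$, and $V'\subseteq c(o)$.

The petals indexed by $V'$ have intersection $U'\ni o$. If $y\notin U'$, then $c(y)\not\supseteq V'$, so $|c(y)|<|V|/(2d)$. No $d$ such codewords can cover $V'$. By Theorem 3, every convex set that meets all petals meets $U'$. Each point of $U'$ lies in a proportion at least $(1-\theta)^k-\varepsilon$ of the centers, and this exceeds $1-\gamma$ for small $\varepsilon$. ∎

## 4. Proof of Theorem 4

The inclusion $\subseteq$ in (2) always holds, since each $\sigma\setminus\tau$ contains an element of $\rho$.

**Necessity.** Apply (1) to $(U_i)_{i\in\sigma}$. By intersection completeness, the codewords of this subfamily outside its center are exactly the codewords $\tau\subsetneq\sigma$ of $\mathcal C$. So for $\rho=\sigma$, the right side of (2) lies in $U_\sigma$. Let $\varepsilon\to0$.

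**Sufficiency.** If $X_\alpha\ne\emptyset$, let $\bar\alpha$ be the smallest codeword containing $\alpha$. Then $X_{\bar\alpha}=X_\alpha$. Note that a codeword containing an essential codeword is essential.

For each essential $\sigma$, choose a $1$-Lipschitz affine function $g_\sigma$ that is nonnegative on $K$ and whose zero set in $K$ is the face $X_\sigma$. Choose $L\ge1$ such that the following hold for all essential $\rho,\sigma$.

1. If $\rho\subseteq\sigma$, then $\operatorname{dist}(x,X_\rho)\le L\max_\tau\operatorname{dist}(x,Y_{\sigma\setminus\tau})$ for all $x\in\mathbb R^d$, with $\tau$ as in (2).
2. If $X_\rho\cap X_\sigma=\emptyset$, then $g_\sigma\ge1/L$ on $X_\rho$.
3. If $X_\rho\cap X_\sigma\ne\emptyset$, then $g_{\overline{\rho\cup\sigma}}\le Lg_\sigma$ on $X_\rho$.

Property 1 follows from (2) and Hoffman's bound [H]: the distance to a nonempty intersection of finitely many polyhedra is at most a constant times the largest distance to one of them. Properties 2 and 3 need only be checked at the vertices of $X_\rho$. In property 3, the two functions vanish at the same vertices.

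Put $\delta=1/(4L^2)$. Let $U_i$ be the set of $x$ such that $\operatorname{dist}(x,X_i)<\varepsilon$ and
$$\operatorname{dist}(x,Y_{\sigma\setminus\tau})<\delta^{|\sigma|}\big(g_\sigma(x)+\varepsilon\big)\tag{7}$$
for every essential $\sigma$ and every codeword $\tau\subseteq\sigma$ with $i\in\sigma\setminus\tau$. This set is convex and open, and it contains $X_i$.

We may decrease $\varepsilon$. Take $\varepsilon\le\delta^n/(2L)$ so small that $X_\alpha=\emptyset$ implies $U_\alpha=\emptyset$, and that one chosen point for each codeword of $\mathcal C$ keeps its codeword. It remains to exclude new codewords.

Suppose $x$ has codeword $\alpha\notin\mathcal C$ in the family $(U_i)$. Then $X_\alpha\neq\emptyset$, and $\rho=\bar\alpha\supsetneq\alpha$ is essential. Let $y$ be the point of $X_\rho$ nearest to $x$, and put $r=|x-y|$.

Let $\pi\supseteq\rho$ be a codeword. A codeword $\tau\subseteq\pi$ that does not contain $\rho$ omits some $j\in\alpha$. Since $x\in U_j$, inequality (7) holds at $x$ for the pair $(\pi,\tau)$. Property 1 gives $r<L\delta^{|\pi|}(g_\pi(y)+r+\varepsilon)$. As $L\delta\le1/2$, we get
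$$r<2L\delta^{|\pi|}\big(g_\pi(y)+\varepsilon\big).\tag{8}$$
Taking $\pi=\rho$ gives $r<\varepsilon$.

Fix $i\in\rho\setminus\alpha$. We show that $x\in U_i$, a contradiction. First, $\operatorname{dist}(x,X_i)\le r<\varepsilon$. Next consider (7) for a pair $(\sigma,\tau)$ with $i\in\sigma\setminus\tau$. If $\rho\subseteq\sigma$, it was verified in the previous paragraph.

So let $\rho\not\subseteq\sigma$. We have $\operatorname{dist}(x,Y_{\sigma\setminus\tau})\le r$ and $g_\sigma(x)\ge g_\sigma(y)-r$. It therefore suffices to prove
$$2r<\delta^{|\sigma|}\big(g_\sigma(y)+\varepsilon\big).$$
If $X_\rho\cap X_\sigma=\emptyset$, this follows from property 2 and $2r<2\varepsilon\le\delta^n/L$. Otherwise apply (8) to $\pi=\overline{\rho\cup\sigma}$, which strictly contains $\sigma$. By property 3,
$$2r<4L^2\delta^{|\sigma|+1}\big(g_\sigma(y)+\varepsilon\big)=\delta^{|\sigma|}\big(g_\sigma(y)+\varepsilon\big).\qquad∎$$

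If $\mathcal C=\mathcal C(E)$ for a linear $k$-uniform hypergraph with $k\ge3$, the essential codewords are the edges. Condition (2) then reads
$$X_e=\bigcap_{v\in e}Y_{e\setminus\{v\}}\qquad(e\in E).\tag{9}$$
An open convex realization of $\mathcal C(E)$ is a sunflower system on $E$ with pairwise disjoint centers.

## 5. Proofs of Theorems 2 and 5

### Theorem 2(a)

Let $|V_i|=N$, and choose $m=\lceil2kN/\varepsilon^2\rceil$ independent uniform tuples. Fix a product set $A_1\times\dots\times A_k$. By Hoeffding's inequality, the proportion of tuples in it deviates from its mean by more than $\varepsilon/2$ with probability at most $2e^{-m\varepsilon^2/2}\le2e^{-kN}$. There are at most $2^{kN}$ product sets, so with probability tending to $1$ none of them deviates that much.

The expected number of tuples with a repeated entry is $O(m/N)=O(1)$. The expected number of pairs of tuples sharing two vertices is $O(m^2/N^2)=O(1)$. So, with probability tending to $1$, deleting at most $\sqrt N$ tuples leaves a linear pattern. The deletion changes all proportions by $o(1)$. ∎

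### Theorem 2(b)

For each vertex $v$, add an auxiliary edge consisting of $v$ and $k-1$ new vertices. The resulting pattern $E^+$ is linear and partite. Assign distinct powers $s_v$ of $4k$ to its vertices.

Consider the monomials $x_1^{m_1}\cdots x_k^{m_k}$ with all $m_i\in\{0,1,2\}$ and at most one $m_i$ equal to $1$. There are $(k+2)2^{k-1}$ of them. For $f\in E^+$, let $p_f$ be the vector of values of the nonconstant ones at $(s_{f_1},\dots,s_{f_k})$. We regard polynomials in the span of these monomials as affine functions on the space containing $K=\operatorname{conv}\{p_f\}$.

For an original vertex $v\in V_i$, the function $(x_i-s_v)^2$ shows that $X_v=\operatorname{conv}\{p_f:f_i=v\}$ is a face of $K$ containing no other $p_f$. The code of these faces is $\mathcal C(E)$, and $X_e=\{p_e\}$.

To verify (9), fix $e\in E$ and put $a_i=s_{e_i}$. Define the affine functions
$$G=\prod_l(x_l^2+a_l^2),\qquad B_i=(x_i-a_i)^2\prod_{l\ne i}(x_l^2+a_l^2),\qquad B=\sum_iB_i .$$
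At $p_f$, the ratio $B_i/G$ is $0$ if $f_i=e_i$, and lies in $[1-\frac1{2k},1]$ otherwise.

Suppose $f\ne e$ and $f_l=e_l$ for some $l\ne j$. Then $f_j\ne e_j$ by linearity, and $B\le(k-1)G$ at $p_f$. Hence, at $p_f$,
$$B_j\ge\lambda B,\qquad\lambda:=\frac{1-1/(2k)}{k-1}>\frac1k .$$
This inequality also holds at $p_e$, so it holds on $Y_{e\setminus\{e_j\}}$.

At a point lying in all $k$ of these hulls, summing over $j$ gives $B\ge k\lambda B$, so $B\le0$. The only such point of $K$ is $p_e$. Thus (9) holds, and Theorem 4 applies. ∎

### Theorem 5(a)

Let $\mathcal C\subseteq2^{[n]}$, and discard indices that occur in no codeword. For $c\in\mathcal C$ define the polynomial
$$p_c(s_1,\dots,s_{k-1})=\prod_{j=1}^{k-1}\prod_{i\in c}(1-s_j/i)^2 .$$
It is symmetric, has degree at most $2k$ in each variable, and has constant term $1$. Such polynomials form an affine space of dimension $\binom{3k-1}{k-1}-1$. In this space put $K=\operatorname{conv}\{p_c:c\in\mathcal C\}$ and $X_i=\operatorname{conv}\{p_c:i\in c\}$.

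For $S\subseteq[n]$ with $|S|\le k-1$, let $\ell_S$ be evaluation at the elements of $S$, padded with zeros. Then $\ell_S(p_c)\ge0$, with equality exactly when $c\cap S\neq\emptyset$. In particular each $X_i$ is a face of $K$. A convex combination $\sum\lambda_cp_c$ has codeword $\bigcap_{\lambda_c>0}c$, so the code of the $X_i$ is $\mathcal C$.

We verify (2) for essential $\rho\subseteq\sigma$. Suppose first that every nonempty codeword contained in $\sigma$ contains $\rho$. By intersection completeness, every codeword meeting $\sigma$ then contains $\rho$. So $Y_\sigma\subseteq X_\rho$, and the term $\tau=\emptyset$ gives (2).

Otherwise fix a nonempty codeword $\tau_0\subseteq\sigma$ with $\rho\not\subseteq\tau_0$. Let $z=\sum\lambda_cp_c$ be a convex combination lying in the right side of (2), and let $c$ be a codeword with $\rho\not\subseteq c$. Put $\tau=c\cap\sigma$ if this is nonempty, and $\tau=\tau_0$ otherwise.

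Then $\tau$ occurs in (2), and $S=\sigma\setminus\tau$ has at most $k-1$ elements and misses $c$. Thus $\ell_S(z)=0$ and $\ell_S(p_c)>0$, which forces $\lambda_c=0$. Hence $z\in X_\rho$, and Theorem 4 applies. ∎

### Theorem 2(c)

Use the preceding construction for $\mathcal C(E)$, with one extra coordinate. Let this coordinate be $1$ at $p_c$ when $|c|=1$, and $0$ otherwise. The same functions $\ell_S$ verify (2).

The hyperplane on which the new coordinate equals $1$ meets every $X_v$ and misses every $X_e=\{p_e\}$. For small $\varepsilon$, it therefore meets every petal and no center of the system given by Theorem 4. ∎

### Theorem 5(b)

Put $d=\binom k{\lfloor k/2\rfloor}-2$, and take $\varepsilon$ from Theorem 1 with $t=1$ and $\gamma=1/2$. Let $E$ be a linear $\varepsilon$-quasirandom pattern with at least three edges. A realization of $\mathcal C(E)$ in dimension at most $d$ would give, after taking products with a Euclidean space, a sunflower system in $\mathbb R^d$ with disjoint centers. This contradicts Theorem 1(a). ∎

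### Theorem 5(c)

The lower bound is [JSSW, Theorem 1]. That paper suggested trying to thicken triangles on the moment curve, and Theorem 4 lets us do so.

Let $p_j=(j,j^2,j^3,j^4)$ for $0\le j\le6$, and read indices modulo $7$. The sets $\{j,j+1,j+3\}$ are the lines of a Fano plane. By Gale's evenness condition, $\{j,j+1,j+2,j+3\}$ spans a facet of the simplicial polytope $\operatorname{conv}\{p_j\}$. So each line spans a triangular face, and these seven faces have code $\mathcal{FP}$.

Every nonzero affine dependence among the $p_j$ has six nonzero coefficients with alternating signs. Otherwise a polynomial of degree at most $4$ would match all its signs. Since six is even, these signs alternate cyclically. The facts we use are thus invariant under rotation of the indices, and it suffices to check (9) at $p_0$.

The lines through $0$ are obtained by adding $0$ to $A=\{1,3\}$, $B=\{2,6\}$ and $C=\{4,5\}$. A point $z$ in the right side of (9) has three convex representations in the $p_j$. Their coefficient vectors $m_A,m_B,m_C$ vanish on $A,B,C$ respectively.

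The dependence $m_B-m_C$ is nonnegative at $4$ and $5$, and nonpositive at $2$. Suppose it is nonzero. Its six alternating indices cannot include both $4$ and $5$, so they are $0,1,2,3,j,6$ with $j\in\{4,5\}$. Then the coefficients at $2$ and $j$ have the same strict sign, which is impossible.

So $m_B=m_C$, and $z$ lies in the face spanned by $p_0,p_1,p_3$. Hence $m_A$ is also supported on $\{0,1,3\}$. As it vanishes on $A$, we get $z=p_0$. Theorem 4 gives an open realization in $\mathbb R^4$. ∎

### Theorem 5(d)

Take a realization in $\mathbb R^d$ and points $p_i\in U_i\cap U_{i'}$. If $d\le n-2$, Radon's theorem gives a point $z$ in the convex hulls of two disjoint subfamilies of the $p_i$. Then $z\in\operatorname{conv}\{p_i:i\ne j\}$ for every $j$. By (1), $z$ lies in the centers of both sunflowers $(U_i)$ and $(U_{i'})$. These centers are disjoint, so $d\ge n-1$.

For the upper bound, let $p_1,\dots,p_n$ be the vertices of a simplex in $\mathbb R^{n-1}$, and let $a,b$ be generic interior points. Let $W_j$ be the open $\varepsilon$-neighborhood of $\operatorname{conv}(\{a\}\cup\{p_i:i\ne j\})$. The sets $U_i=\bigcap_{j\ne i}W_j$ form a sunflower, and $U_i$ shrinks to the segment $[a,p_i]$ as $\varepsilon\to0$. Define $U_{i'}$ in the same way from $b$.

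Since $n-1\ge3$, the segments $[a,p_i]$ and $[b,p_j]$ are disjoint for $i\ne j$. For small $\varepsilon$ we therefore have $U_i\cap U_{j'}=\emptyset$ for $i\neq j$, and every codeword belongs to $\mathcal T_n$. All nonempty codewords of $\mathcal T_n$ occur, at $a$, $b$, the $p_i$ and the midpoints of the segments. ∎

## References

[CGIK] J. Cruz, C. Giusti, V. Itskov, B. Kronholm, On open and closed convex codes, *Discrete Comput. Geom.* 61 (2019), 247–270.

[ES] B. Efron, C. Stein, The jackknife estimate of variance, *Ann. Statist.* 9 (1981), 586–596.

[F] J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, *J. Comput. System Sci.* 65 (2002), 612–625.

[H] A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952), 263–265.

[J1] R. A. Jeffs, Sunflowers of convex open sets, *Adv. in Appl. Math.* 111 (2019), 101935.

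[J2] R. A. Jeffs, Embedding dimension phenomena in intersection complete codes, arXiv:1909.13406.

[JSSW] R. A. Jeffs, H. Siegel, D. Staudinger, Y. Wang, Embedding dimension gaps in sparse codes, arXiv:2309.14862.

[LSW] C. Lienkaemper, A. Shiu, Z. Woodstock, Obstructions to convexity in neural codes, *Adv. in Appl. Math.* 85 (2017), 31–59.

[MP] M. Minsky, S. Papert, *Perceptrons*, MIT Press, 1969.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
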